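\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{noitemsep,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mrd}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\title{The domain of attraction of the Villain action on carpet graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

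\begin{document}
\maketitle

\begin{abstract}
Chevyrev and Garban proved that lattice gauge theories on carpet graphs converge to the Villain model when the plaquette action satisfies a central limit theorem and two-sided quadratic bounds. We replace the quadratic bounds by an explicit condition that is necessary and sufficient. It applies in every box of $\Z^d$, to all compact semisimple groups, and to $U(1)$ with a monotone action. For $d=2$ the central limit theorem alone is enough in these cases. For $d\geq3$ the condition depends on the dimension and on the size of the box.

For an arbitrary compact connected group $G$, we show that the quadratic bounds can be replaced by the bound $O(N^{\dim G})$ on the plaquette weight at mesh $1/N$, and that this order is optimal for $d\geq3$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
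Theorem~\ref{thm:main}, the main result of this paper, determines exactly which plaquette actions on carpet graphs have Villain lattice gauge theory as their limit. It covers every compact semisimple structure group, such as $SU(2)$ and $SU(3)$, as well as monotone actions on $U(1)$. The criterion is a tail condition on a series built from single-plaquette integrals.

Carpet graphs were introduced by Chevyrev and Garban~\cite{CG} as a counterpart of the cable graphs used for spin systems. For any compact connected group, they proved convergence in total variation to the Villain model under two hypotheses. The first is that the random walk driven by the plaquette weight converges in law to the heat kernel. The second is that the action has a quadratic lower bound on the whole group and a quadratic upper bound near the identity. Its role is to make the density of the walk converge uniformly.

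On surfaces, the independence of the continuum limit from the lattice action goes back to Driver~\cite{Driver} and Sengupta~\cite{Sengupta}; see also Chevyrev and Shen~\cite{CS}. Recently, Dang and Nohra~\cite{DN} proved a local limit theorem for a wide class of weights, as part of a universality theorem on compact surfaces. Lemoine and Nohra~\cite{LN} treated general L\'evy limits under a uniform summability hypothesis on the Fourier coefficients. These works give sufficient conditions, and we know of no earlier condition that is also necessary.

The exact condition lies strictly between convergence in law and uniform convergence of the walk. When $d\geq3$, a rare event for the walk can dominate the partition function, so the second hypothesis of~\cite{CG} cannot simply be deleted. On the other hand, the gauge theory can converge while the density of the walk blows up. Both phenomena occur in Example~\ref{ex:lazy}.

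\subsection{Preliminaries}
Let $G$ be a compact connected Lie group of dimension $D\geq1$ with normalised Haar measure $\mrd x$. Fix an $\Ad$-invariant inner product on its Lie algebra $\mfg$, and let $\rho$ and $\Delta$ be the associated distance and Laplacian. For $\beta>0$, the Villain weight $V_\beta$ is the heat kernel of $\frac12\Delta$ at time $1/\beta$. An irreducible representation $\lambda$ has character $\chi_\lambda$, dimension $d_\lambda$ and Casimir eigenvalue $c_\lambda\geq0$. For a conjugation-invariant measure or density $\nu$ we put $\hat\nu(\lambda)=d_\lambda^{-1}\int\chi_\lambda\mrd\nu$. This is multiplicative under convolution, and $\hat V_\beta(\lambda)=e^{-c_\lambda/2\beta}$.

Fix $d\geq2$ and $L\geq1$. Let $E$ and $P$ be the sets of positively oriented edges and plaquettes of $\Lambda=\{-L,\dots,L\}^d$, and let $U_p$ be the holonomy of $U\in G^E$ around $p\in P$. A \emph{weight} is a bounded probability density $Q$ on $G$ that is invariant under conjugation and inversion. It defines the lattice gauge theory
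\[
\mu_Q(\mrd U)=Z_Q^{-1}\prod_{p\in P}Q(U_p)\mrd U,\qquad Z_Q=\int_{G^E}\prod_{p\in P}Q(U_p)\mrd U .
\]

The \emph{carpet graph} of mesh $1/N$ is obtained by subdividing each $p\in P$ into an $N\times N$ grid. Throughout, $(p_N)_{N\geq2}$ is a sequence of weights. Consider the gauge theory on the carpet graph with weight $p_N$ on each small plaquette, and let $\mu_N$ be the law on $G^E$ of its holonomies along the edges of $\Lambda$. This is the measure $(\pi_N)_*\mu_{p_N,N}$ of~\cite{CG}. Integrating out the small edges gives, for any weight $p_N$ \cite[Secs.~3--4]{CG},
\[
\mu_N=\mu_{Q_N},\qquad Q_N=p_N^{\star N^2}.
\]
We write $Z_N=Z_{Q_N}$. It is positive by the continuity of $Q_N$ and Lemma~\ref{lem:flat} below. The box enters our criterion through the numbers
\[
m=|P|,\qquad r=|E|-|\Lambda|+1,\qquad b=m-r,\qquad \theta=b/m .
\]
Here $r$ is the number of edges left after gauge fixing, and $b$ counts the independent Bianchi identities. We have $b=0$ if and only if $d=2$.

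\subsection{Main result}
The first hypothesis of~\cite{CG} is
\begin{equation}\label{C}\tag{C}
Q_N(x)\mrd x\to V_\beta(x)\mrd x\quad\text{weakly as }N\to\infty .
\end{equation}
Our replacement for the second is condition~\eqref{T} of Definition~\ref{def:T}. If $\mfg$ is simple or $G=U(1)$, it reads
\begin{equation}\label{eq:Tsimple}
\lim_{T\to\infty}\limsup_{N\to\infty}\int_T^\infty t^{bD/2-1}\Big(\int_G e^{-ta(x)}p_N(x)\mrd x\Big)^{mN^2}\mrd t=0,
\end{equation}
where $a(x)=D-\Tr\Ad_x$ in the first case and $a(e^{i\varphi})=1-\cos\varphi$ in the second. A weight on $U(1)$ is called \emph{monotone} if it is non-increasing in $\varphi\in[0,\pi]$.

\begin{theorem}\label{thm:main}
Suppose that $G$ is semisimple, or that $G=U(1)$ and every $p_N$ is monotone. For each $d\geq2$ and $L\geq1$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\mu_N\to\mu_{V_\beta}$ weakly.
\item $\mu_N\to\mu_{V_\beta}$ in total variation.
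\item Condition~\eqref{C} holds and, if $d\geq3$, so does~\eqref{T}.
\end{enumerate}
\end{theorem}

The next result has no restriction on the group. Let $\xi(x)\in\mfg$ be a measurable choice of shortest logarithm of $x\in G$.

\begin{theorem}\label{thm:general}
Let $G$ be any compact connected Lie group.
\begin{enumerate}[label=(\roman*)]
\item $\mu_N\to\mu_{V_\beta}$ in total variation if and only if $Q_N\to V_\beta$ in $L^1(G)$ and $Z_N\to Z_{V_\beta}$.
\item This convergence takes place if~\eqref{C} holds and $\|p_N\|_\infty=O(N^D)$. More generally, it takes place if~\eqref{C} holds and
\begin{equation}\label{eq:spread}
\liminf_{N\to\infty}\int_G\min\{p_N,N^D\}\mrd x>0,\qquad \log\|p_N\|_2=o(N^2).
\end{equation}
\item Suppose that $\|p_N\|_\infty=O(N^D)$ and
\begin{equation}\label{eq:moments}
\int_G\xi\otimes\xi\;p_N\mrd x=\frac{\mathrm{id}}{\beta N^2}+O(N^{-4}),\qquad\int_G|\xi|^4p_N\mrd x=O(N^{-4}).
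\end{equation}
Then $\|\mu_N-\mu_{V_\beta}\|_{\mathrm{TV}}\leq C|P|N^{-2}$, with $C$ independent of $N$, $d$ and $L$.
\end{enumerate}
\end{theorem}

Part (ii) contains the main theorem of~\cite{CG}; see Example~\ref{ex:classical}.

\begin{corollary}\label{cor:sharp}
Condition~\eqref{C} implies convergence in total variation for every sequence of weights if and only if $d=2$ and $G$ is semisimple. If $d\geq3$, then for no $G$ and no sequence $C_N\to\infty$ can $O(N^D)$ be replaced by $O(C_NN^D)$ in Theorem~\ref{thm:general}(ii).
\end{corollary}

\begin{remark}
Outside the setting of Theorem~\ref{thm:main}, for instance for $U(2)$, the only exact criterion we obtain is Theorem~\ref{thm:general}(i), which is not explicit in $p_N$. A continuous centre allows an arithmetic obstruction (Example~\ref{ex:arith}). The same example shows that monotonicity cannot be dropped for $U(1)$.
\end{remark}

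\subsection{Idea of proof}
The proof of Theorem~\ref{thm:main} has three ingredients.
\begin{enumerate}
\item \emph{A random scale of smoothness.} On a simple group, convolutions of conjugacy classes are regularising~\cite{Ragozin,Hare}. We condition on the conjugacy classes of the steps of the walk. This writes $Q_N$ as an average of densities, each smooth at its own scale, and the law of that scale is controlled by a Laplace transform of $p_N$ (Section~\ref{sec:walks}).
\item \emph{Averaging over axial gauges.} A random axial gauge makes $r$ of the $m$ plaquettes independent and treats all plaquettes equally. Modifying the set of independent plaquettes inside one cube gives a gain whenever two plaquettes have different scales (Section~\ref{sec:partition}). This reduces $Z_N$ to a sum over one common scale.
\item \emph{A matching lower bound.} At the scales that dominate this sum, an exponential tilt of the walk gives a pointwise lower bound on $Q_N$. Configurations of nearly constant curvature then show that the upper bound is sharp up to a constant (Section~\ref{sec:proof}).
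\end{enumerate}

The constants in $\lesssim$ and $\asymp$ may depend on $G$, $\beta$ and $\Lambda$, but not on $N$, on scales or on representations.

\section{Conditions on actions}\label{sec:conditions}

If $G$ is semisimple, let $\mfg=\mfg_1\oplus\dots\oplus\mfg_k$ be the decomposition into simple ideals, and set
\[
D_j=\dim\mfg_j,\qquad a_j(x)=D_j-\Tr(\Ad_x|_{\mfg_j})\geq0 .
\]
If $G=U(1)$, set $k=D_1=1$ and $a_1(e^{i\varphi})=1-\cos\varphi$. A \emph{scale} is a vector $s\in\N^k$, where $\N=\{0,1,\dots\}$. We write $|s|$ for the $\ell^1$ norm and $\one_j$ for the $j$-th basis vector. Inequalities, maxima and positive parts of vectors are taken coordinatewise. For a weight $g$, define
\[
t_j(s)=2^{s_j}-1,\qquad v(s)=\prod_j2^{s_jD_j/2},\qquad\phi_g(s)=\int_Ge^{-\sum_jt_j(s)a_j(x)}g(x)\mrd x,
\]
and put $\Phi_N(s)=\phi_{p_N}(s)^{N^2}$.

\begin{definition}\label{def:T}
For $d\geq3$, the \emph{tail condition} is
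\begin{equation}\label{T}\tag{T}
\lim_{T\to\infty}\limsup_{N\to\infty}\sum_{|s|>T}v(s)^b\,\Phi_N(s)^m=0 .
\end{equation}
\end{definition}

For $k=1$ this is equivalent to~\eqref{eq:Tsimple}, because the inner integral there is decreasing in $t$. The condition simplifies if we ask for convergence in all boxes at once.

\begin{corollary}\label{cor:allboxes}
In the setting of Theorem~\ref{thm:main}, let $d\geq3$. Then $\mu_N\to\mu_{V_\beta}$ for every $L$ if and only if~\eqref{C} holds and
\[
\limsup_{N\to\infty}\,\sup_s\,v(s)^\vartheta\Phi_N(s)<\infty\qquad\text{for every }\vartheta<1-2/d .
\]
\end{corollary}

Both corollaries are proved at the end of Section~\ref{sec:proof}. In the following examples, $G$ is any compact connected Lie group.

\begin{example}[Actions with quadratic bounds]\label{ex:classical}
Under the second hypothesis of~\cite{CG}, $p_N$ is proportional to $e^{-S_N}$, where $S_N\geq0$ everywhere and $S_N=O(1)$ on a ball of radius $\asymp1/N$. The normalising constant is then $\gtrsim N^{-D}$, so $\|p_N\|_\infty=O(N^D)$.

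For a group of unitary matrices with $|X|^2=-\Tr X^2$, the Wilson action $S_N(x)=\beta N^2\Re\Tr(1-x)$ also satisfies~\eqref{eq:moments}. This follows from Laplace's method, since $\Re\Tr(1-e^X)=\frac12|X|^2+O(|X|^4)$ and the Jacobian of $\exp$ is $1+O(|X|^2)$.
\end{example}

\begin{example}[Arithmetic action]\label{ex:arith}
If $G$ is not semisimple, there is a surjective homomorphism $\chi\colon G\to U(1)$. Let $p_N$ be proportional to $V_{\beta N^2}\one\{|\arg\chi^M|\leq N^{-3}\}$. As $M\to\infty$, the indicator converges weakly in $L^2(G)$ to a positive constant, as one sees by expanding it in powers of $\chi^M$. We may thus choose $M=M_N$ so that $|\hat p_N(\lambda)-e^{-c_\lambda/(2\beta N^2)}|\leq N^{-3}$ whenever $c_\lambda\leq N$. Then~\eqref{C} holds. However, $Q_N$ is supported on $\{|\arg\chi^M|\leq1/N\}$, which has measure $1/(\pi N)$. By Theorem~\ref{thm:general}(i), convergence in total variation fails in every box.
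\end{example}

\begin{example}[Lazy Villain action]\label{ex:lazy}
Write $H_t=V_{1/t}$. Let $\alpha>0$, let $1/N\leq\delta_N\to0$, and put $\omega_N=\alpha\log(1/\delta_N)$. For large $N$, define
\[
p_N=(1-\omega_NN^{-2})\,H_{\delta_N/N^2}+\omega_NN^{-2}\,H_{1/(\beta\omega_N)} .
\]
Then $\|p_N\|_\infty\lesssim\delta_N^{-D/2}N^D$.
\end{example}

\begin{proposition}\label{prop:lazy}
The lazy Villain action satisfies~\eqref{C}. For $d\geq3$, we have $\mu_N\to\mu_{V_\beta}$ in total variation if and only if $\alpha>\theta D/2$.
\end{proposition}

\begin{proof}
We have $Q_N=\E H_\tau$, where $\tau=(1-X/N^2)\delta_N+X/(\beta\omega_N)$ and $X$ is binomial with $N^2$ trials and mean $\omega_N$. Since $\tau\to1/\beta$ in probability, $Q_N\to V_\beta$ in $L^1$. By Theorem~\ref{thm:general}(i), convergence of $\mu_N$ is therefore equivalent to uniform integrability of $\prod_pQ_N(U_p)$. We use that $\P(X=0)\asymp\delta_N^\alpha$, that $\|H_t\|_\infty\lesssim1+t^{-D/2}$, and that $H_t\gtrsim t^{-D/2}$ within distance $\sqrt t$ of $1_G$ for small $t$.

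By Lemma~\ref{lem:flat}, the set where $\rho(U_p,1_G)\leq\sqrt{\delta_N}$ for all $p$ contributes $\gtrsim\delta_N^{\alpha m-bD/2}$ to $Z_N$. Its measure tends to zero, so uniform integrability fails if $\alpha\leq\theta D/2$.

Now let $\alpha>\theta D/2$. Considering separately $X=0$, the range $1\leq X\leq\omega_N/2$ (of probability at most $e^{-\omega_N/8}$), and $X>\omega_N/2$, we see that $\E\tau^{-\alpha}$ is bounded. Hence $\E[\tau^{-\theta D/2};\tau<1/(2\beta)]\to0$. Write $\prod_pQ_N(U_p)=\E\prod_pH_{\tau_p}(U_p)$ with independent copies $\tau_p$ of $\tau$. By Lemma~\ref{lem:gauge}, the contribution of the event $\min_p\tau_p<1/(2\beta)$ tends to zero in $L^1$. The remaining contribution is uniformly bounded.
\end{proof}

Since $\theta$ increases with $L$ (Lemma~\ref{lem:gauge}), the same action can converge in small boxes and fail in large ones. For $\theta D/2<\alpha<D/2$, the gauge theory converges although $Q_N(1_G)\gtrsim\delta_N^{\alpha-D/2}\to\infty$.

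\section{Partition function of lattice gauge theories on a box}\label{sec:partition}

In this section $G$ is any compact connected Lie group. Axial gauges are a standard tool for bounding partition functions; see for example~\cite{Chatterjee}. Averaging over them gives an inequality of Brascamp--Lieb type~\cite{Finner,BCCT}. The extra factor in~\eqref{eq:gauge} is analogous to the Lorentz-space improvement of such inequalities in the interior of the polytope of exponents, which comes from an argument of Christ; see~\cite{BLO}.

\begin{lemma}\label{lem:gauge}
If $d=2$, then $b=0$ and the $U_p$ are independent and Haar distributed under $\mrd U$. If $d\geq3$, then $\theta$ is positive and increases strictly to $1-2/d$ as $L\to\infty$. In this case there is $\eta=\eta(\Lambda)>0$ such that, for all probability densities $f_p$ on $G$ and all numbers $Y_p\geq\|f_p\|_\infty$,
\begin{equation}\label{eq:gauge}
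\int_{G^E}\prod_{p\in P}f_p(U_p)\mrd U\leq\Big(\frac{\min_pY_p}{\max_pY_p}\Big)^{\eta}\prod_{p\in P}Y_p^\theta .
\end{equation}
\end{lemma}

\begin{proof}
Call $I\subset P$ \emph{free} if it can be ordered so that each plaquette has an edge belonging to no earlier one. The variables $(U_p)_{p\in I}$ are then independent and Haar distributed, so the integral in~\eqref{eq:gauge} is at most $\prod_{p\notin I}Y_p$. Consequently it is at most $\prod_pY_p^{w_p}$ for every $w$ in
\[
\mathcal K=\text{convex hull of }\{\one_{P\setminus I}:I\text{ is free}\}.
\]
For~\eqref{eq:gauge} it suffices to show that $\theta\one_P+\eta(\one_p-\one_{p'})\in\mathcal K$ for all $p,p'\in P$.

Fix $y\in\Lambda$ and a total order $\prec$ on the $d$ directions. Let $\mathcal T$ contain each edge, of direction $j$ say, whose coordinates in all directions $h\prec j$ agree with those of $y$. This is a spanning tree. Let $I=I(y,\prec)$ contain each plaquette, of directions $i\prec j$ say, whose coordinates in all directions $h\prec i$ agree with those of $y$. For such a plaquette $q$, let $e(q)$ be its edge of direction $j$ that is farther from $y$.

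The map $q\mapsto e(q)$ is a bijection from $I$ to $E\setminus\mathcal T$. To invert it, take the first direction $i$ in which the edge disagrees with $y$, and slide the edge one step towards $y$ in that direction. Thus $|I|=r$. Of the other three edges of $q$, two are in $\mathcal T$ and the third is strictly closer to $y$ than $e(q)$ in $\ell^1$ distance. Ordering $I$ by the distance from $e(q)$ to $y$ shows that $I$ is free.

Choose $(y,\prec)$ uniformly at random. Then $\P(p\in I)=\E(2L+1)^{-X}$, where $X$ is the number of directions preceding both directions of $p$. This does not depend on $p$, so it equals $r/m=1-\theta$. Hence $\E\one_{P\setminus I}=\theta\one_P$. Since $\P(X=0)=2/d$, the claims about $d=2$ and about $\theta$ follow.

Let $d\geq3$, and let $p\neq p'$ be faces of a three-dimensional unit cube $\mathcal C$. Take $y$ to be a vertex of the face of $\mathcal C$ opposite to $p'$, and take an order that starts with the direction of $\mathcal C$ normal to $p'$. Then $I$ contains every face of $\mathcal C$ except $p'$. Moreover, if $e(q)$ is an edge of $\mathcal C$, then $q$ is a face of $\mathcal C$. Any five faces of a cube form a free set: start with the face opposite to the missing one. It follows that $I'=(I\setminus\{p\})\cup\{p'\}$ is free, since we can list its five faces of $\mathcal C$ first and then the other plaquettes in their previous order.

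Replacing $I$ by $I'$ for this one value of $(y,\prec)$ gives
\[
\theta\one_P+\eta_0(\one_p-\one_{p'})\in\mathcal K,\qquad\eta_0=(d!\,|\Lambda|)^{-1}.
\]
Any two plaquettes are joined by a chain of at most $m$ steps in which consecutive plaquettes are faces of a common cube. Averaging along the chain proves the claim with $\eta=\eta_0/m$.
\end{proof}

For lower bounds we use the following volume estimate. Fix a plaquette $p_0\in P$.

\begin{lemma}\label{lem:flat}
Uniformly in $z\in G$ and small $\delta>0$, the set $\{U:\rho(U_p,z)\leq\delta\text{ for all }p\}$ has Haar measure $\gtrsim\delta^{D|E|}$. If $z$ is central, the subset on which also $\rho(U_{p_0},z)\geq\delta/8$ has measure $\gtrsim\delta^{Dr}$.
\end{lemma}

\begin{proof}
Let $U^z$ assign $z^{x_1+\dots+x_{j-1}}$ to the edge of direction $j$ starting at $x\in\Lambda$. Then $U^z_p=z$ for all $p$. Requiring $\rho(U_e,U^z_e)\leq\delta/4$ for all $e$ gives the first claim.

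If $z$ is central, multiplication by $U^z$ reduces the second claim to the case $z=1_G$. The set is gauge invariant, so we may compute its measure with $U=1_G$ on a spanning tree containing three edges of $p_0$. It is then enough that $\delta/8\leq\rho(U_e,1_G)\leq\delta/4$ on the other $r$ edges.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Throughout this section $n=N^2$. The two random walk estimates that we need, Proposition~\ref{prop:scale} and Lemma~\ref{lem:gap}, are proved in Section~\ref{sec:walks}.

\subsection{General structure groups}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) Each $U_p$ is Haar distributed under $\mrd U$. So if $Q_N\to V_\beta$ in $L^1$, then $\prod_pQ_N(U_p)\to\prod_pV_\beta(U_p)$ in probability, and sufficiency follows from Scheff\'e's lemma.

Conversely, suppose that $\mu_N\to\mu_{V_\beta}$ in total variation. As $V_\beta$ is bounded below,
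\begin{equation}\label{eq:ratio}
\frac{Z_{V_\beta}}{Z_N}\prod_p\frac{Q_N}{V_\beta}(U_p)\to1\quad\text{in }L^1(\mrd U).
\end{equation}
In particular the measure of $\{Q_N=0\}$ tends to zero. Put $w_N=\log(Q_N/V_\beta)$ off this set and $w_N=0$ on it. Then $\sum_pw_N(U_p)-\log(Z_N/Z_{V_\beta})\to0$ in probability.

Write $U_{p_0}=x_1x_2y$, where $x_1,x_2$ are the variables on the first two edges of $p_0$. No other plaquette contains both edges. Resample them independently as $x_1',x_2'$ and take the alternating sum over the four resulting configurations. This gives
\[
w_N(x_1x_2y)-w_N(x_1'x_2y)-w_N(x_1x_2'y)+w_N(x_1'x_2'y)\to0\quad\text{in probability}.
\]
All four arguments are Haar distributed, and the first three are independent. Hence the characteristic function $\psi_N$ of $w_N$ satisfies $|\psi_N|^3-|\psi_N|\to0$ locally uniformly. Since $\psi_N$ is continuous and $\psi_N(0)=1$, we get $|\psi_N|\to1$. The difference of two independent copies of $w_N$ thus tends to zero in probability. So there are constants $\kappa_N>0$ such that $u_N=Q_N/(\kappa_NV_\beta)\to1$ in probability.

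Now $\prod_pu_N(U_p)\to1$ in probability, and it is a constant multiple of the left-hand side of~\eqref{eq:ratio}. The constant must tend to $1$, so the convergence holds in $L^1$. Each $U_p$ with $p\neq p_0$ is independent of $U_{p_0}$. By a union bound, for large $N$, the conditional probability given $U_{p_0}$ that $u_N(U_p)\geq\frac12$ for all $p\neq p_0$ is at least $\frac12$. Therefore
\[
u_N(U_{p_0})\leq2^m\,\E\Big[\prod_pu_N(U_p)\,\Big|\,U_{p_0}\Big].
\]
So $(u_N)$ is uniformly integrable, and $u_N\to1$ in $L^1$. From $\int Q_N=1$ we get $\kappa_N\to1$. Hence $Q_N\to V_\beta$ in $L^1$, and then $Z_N\to Z_{V_\beta}$ by~\eqref{eq:ratio}.

(ii) The bound $\|p_N\|_\infty=O(N^D)$ implies~\eqref{eq:spread}, so assume the latter. By Lemma~\ref{lem:gap}, there is $c>0$ such that $|\hat p_N(\lambda)|\leq e^{-c\min\{1,c_\lambda/n\}}$ for large $N$ and all $\lambda$. Fourier inversion and Plancherel's identity give
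\begin{equation}\label{eq:fourier}
\|Q_N-V_\beta\|_\infty\leq\sum_{c_\lambda\leq n}d_\lambda^2\,\big|\hat p_N(\lambda)^n-e^{-c_\lambda/2\beta}\big|+e^{-c(n-2)}\|p_N\|_2^2+\sum_{c_\lambda>n}d_\lambda^2e^{-c_\lambda/2\beta}.
\end{equation}
The last two terms are exponentially small in $n$. The first tends to zero by~\eqref{C} and dominated convergence. Now apply (i).

(iii) In the representation $\lambda$, the element $X\in\mfg$ acts with norm at most $\sqrt{c_\lambda}|X|$. By the symmetry of $p_N$, the bound $|\cos u-1+u^2/2|\leq u^4$, and~\eqref{eq:moments}, we have
\[
\hat p_N(\lambda)=e^{-c_\lambda/(2\beta n)}+O(c_\lambda^2n^{-2})
\]
uniformly in $\lambda$. Thus~\eqref{C} holds. Moreover, each difference in the first sum of~\eqref{eq:fourier} is $O(n^{-1}c_\lambda^2e^{-cc_\lambda/2})$. Hence $\|Q_N/V_\beta-1\|_\infty=O(1/n)$. For large $N$ we get $\mrd\mu_N/\mrd\mu_{V_\beta}\geq e^{-Cm/n}$ with $C$ independent of the box, which proves the claim.
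\end{proof}

\subsection{Upper bound}\label{sec:upper}

We now work in the setting of Theorem~\ref{thm:main}. If $G$ is semisimple, we pull all functions back to its universal cover, which is compact. This commutes with convolution and preserves $\Phi_N$, $Z_N$ and both modes of convergence of $\mu_N$. For the estimates below we may therefore assume that $G=G_1\times\dots\times G_k$ with simply connected simple factors, or that $G=G_1=U(1)$.

Let $K_j\subset G_j$ be the zero set of $a_j$. It is the finite centre of $G_j$ in the first case and $\{1\}$ in the second, and $a_j(x)\asymp\rho(x_j,K_j)^2$.

In this subsection and the next, $d\geq3$ and $N$ is large. With $\eta$ from Lemma~\ref{lem:gauge}, set $\eps=\min\{\theta/4,\eta/(4m)\}$ and
\[
M(s)=v(s)^\theta\Phi_N(s),\qquad M^*(s)=\max_{u\in\N^k}2^{-\eps|s-u|}M(u).
\]
The terms in~\eqref{T} are $M(s)^m$, and $M^*$ is a frequency envelope in the sense of~\cite{Tao}. The maximum is attained, because $\phi_{p_N}(u)\lesssim\|p_N\|_\infty/v(u)$ and $\theta<1$. Since $1\leq D_j\leq D$, the definition gives
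\begin{equation}\label{eq:envelope}
\Phi_N(u)\leq M^*(s)v(s)^{-\theta}\,2^{D|(s-u)_+|-\eps|(u-s)_+|}\qquad\text{for all }s,u .
\end{equation}

Call $s$ a \emph{peak} if $M(s)=M^*(s)$, and put
\[
\Sigma_N(T)=\sum_{s\text{ peak},\,|s|>T}M(s)^m .
\]
By the triangle inequality, any $u$ attaining the maximum in $M^*(s)$ is a peak. Hence $M^*(s)^m\leq\sum_{u\text{ peak}}2^{-\eps|s-u|}M(u)^m$. Using $M\leq v^\theta$ for the terms with $|u|\leq T$, we obtain
\begin{equation}\label{eq:peaks}
\sum_{|s|\geq T'}M^*(s)^m\lesssim\Sigma_N(T)+C_T2^{-\eps T'/2}\qquad\text{for all }T,T'\geq0,
\end{equation}
where $C_T$ does not depend on $N$ or $T'$.

\begin{lemma}\label{lem:upper}
For every $T\geq0$ we have $Z_N\lesssim\Sigma_N(T)+C_T$. If~\eqref{T} holds, then $(Q_N)$ is relatively compact in $L^1(G)$, and the functions $\prod_pQ_N(U_p)$ are uniformly integrable.
\end{lemma}

\begin{proof}
Let $(f,\sigma)$ be given by Proposition~\ref{prop:scale} for $g=p_N$, so that $Q_N=\E f$. Part (ii) of that proposition and~\eqref{eq:envelope} give
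\begin{equation}\label{eq:tail}
\P(\sigma\geq s)\lesssim M^*(s)v(s)^{-\theta}.
\end{equation}
As $M^*$ is bounded for fixed $N$, the scale $\sigma$ is almost surely finite. Take independent copies $(f^p,\sigma^p)_{p\in P}$, so that $\prod_pQ_N(U_p)=\E\prod_pf^p(U_p)$.

By Proposition~\ref{prop:scale}(i), the integral of $\prod_pf^p(U_p)$ factorises over the groups $G_j$. We apply Lemma~\ref{lem:gauge} to each factor, with $Y_p=C2^{\sigma^p_jD_j/2}$. For every $q\in P$, this yields
\[
\int\prod_pf^p(U_p)\mrd U\lesssim2^{-\frac\eta2\max_p|\sigma^p-\sigma^q|}\prod_pv(\sigma^p)^\theta\leq\prod_p2^{-2\eps|\sigma^p-\sigma^q|}v(\sigma^p)^\theta .
\]
We take expectations, and use~\eqref{eq:tail} and $M^*(u)\leq2^{\eps|u-s|}M^*(s)$:
\begin{align}
\int\E\Big[\prod_pf^p(U_p);\,\max_q|\sigma^q|\geq T'\Big]\mrd U
&\lesssim\sum_{|s|\geq T'}M^*(s)\Big(\sum_u2^{-2\eps|u-s|}M^*(u)\Big)^{m-1}\notag\\
&\lesssim\sum_{|s|\geq T'}M^*(s)^m .\label{eq:rough}
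\end{align}
The case $T'=0$, together with~\eqref{eq:peaks}, gives the bound on $Z_N$.

Assume~\eqref{T}. By~\eqref{eq:peaks}, the right-hand side of~\eqref{eq:rough} tends to zero as $N\to\infty$ and then $T'\to\infty$. On the event $\max_q|\sigma^q|<T'$, the product $\prod_pf^p(U_p)$ is bounded in terms of $T'$ only. This proves uniform integrability.

Likewise, by~\eqref{eq:tail}, $\P(|\sigma|\geq T')\lesssim\sup_{|s|\geq T'}M^*(s)$ tends to zero in the same limit. For fixed $T'$, the functions $\E[f;|\sigma|<T']$ are bounded and Lipschitz uniformly in $N$. Compactness follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Lower bound}

For a scale $s$, define the bi-invariant metric $\rho_s(x,y)=\max_j2^{s_j/2}\rho(x_j,y_j)$.

\begin{lemma}\label{lem:pointwise}
There is $c>0$ such that the following holds for all large $N$ and every peak $s$. There exists $z\in G$, with $z_j\in K_j$ whenever $s_j\geq1$, such that
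\[
Q_N(x)\geq c\,v(s)\Phi_N(s)\qquad\text{if }\rho_s(x,z)\leq c .
\]
\end{lemma}

\begin{proof}
Consider the tilted weight $g=p_Ne^{-\sum_jt_j(s)a_j}/\phi_{p_N}(s)$, which is again monotone if $G=U(1)$. Since $Q_N\geq\Phi_N(s)g^{\star n}$, it suffices to show that $g^{\star n}\gtrsim v(s)$ on such a ball. As $s$ is a peak, the prefactor in~\eqref{eq:envelope} equals $\Phi_N(s)$. Let $n'=\lfloor n/2\rfloor\geq n/3$.

\emph{Concentration.} If $s_j\geq1$, Jensen's inequality and~\eqref{eq:envelope} give
\[
\exp\Big(2^{s_j-1}n\int a_jg\Big)\leq\frac{\Phi_N(s-\one_j)}{\Phi_N(s)}\leq2^D,
\]
so that
\begin{equation}\label{eq:step}
\int a_jg\lesssim2^{-s_j}/n .
\end{equation}
The function $D_j-a_j$ is the real part of an irreducible character of dimension $D_j$, and $g$ is symmetric. Hence, for the same $j$,
\[
\int a_j\,g^{\star n'}=D_j\Big(1-\Big(1-D_j^{-1}\int a_jg\Big)^{n'}\Big)\leq n'\int a_jg\lesssim2^{-s_j}.
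\]
By Markov's inequality, $g^{\star n'}$ gives mass at least $\frac34$ to $S=\{x:\rho_s(x,K_1\times\dots\times K_k)\leq C\}$ for a large constant $C$. (Coordinates with $s_j=0$ impose no constraint.) The set $S$ has Haar measure $\lesssim1/v(s)$.

\emph{Smoothness.} Let $(f,\sigma)$ be given by Proposition~\ref{prop:scale} for $g$ and $n'$. For $l\in\N$,~\eqref{eq:envelope} gives
\[
\phi_g(l\one_j)^{n'}\leq\Big(\frac{\Phi_N(s\vee l\one_j)}{\Phi_N(s)}\Big)^{1/3}\leq2^{-\eps(l-s_j)_+/3}.
\]
For $R\in\N$, apply Proposition~\ref{prop:scale}(ii) at the scale $(s_j+R)\one_j$, with $J=\{j\}$, $\kappa=\eps/3$ and $B=2^{-\eps R/3}$. We get $\P(\sigma_j\geq s_j+R)\lesssim2^{-\eps R/3}$. Fix a constant $R$ such that $\Omega=\{\sigma_j<s_j+R\text{ for all }j\}$ has probability at least $\frac34$.

The function $h=\E[f;\Omega]$ is symmetric and satisfies $0\leq h\leq g^{\star n'}$ and $\int_Sh\geq\frac12$. By Cauchy--Schwarz, $(h\star h)(1_G)=\|h\|_2^2\gtrsim v(s)$. By Proposition~\ref{prop:scale}(i), $h$ has Lipschitz constant $\lesssim v(s)$ for $\rho_s$, and hence so does $h\star h$. Therefore, for a small constant $c'>0$,
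\[
g^{\star2n'}(x)\geq(h\star h)(x)\gtrsim v(s)\qquad\text{if }\rho_s(x,1_G)\leq2c' .
\]
For even $n$ this proves the lemma, with $z=1_G$.

\emph{Odd $n$.} By~\eqref{eq:step}, for large $N$, the weight $g$ gives mass at least $\frac12$ to the set where $2^{s_j/2}\rho(x_j,K_j)\leq c'$ for all $j$ with $s_j\geq1$. This set is covered by a bounded number of $\rho_s$-balls of radius $c'$ with centres $z$ as in the statement. One of them has $g$-mass $\gtrsim1$, and $g^{\star n}=g\star g^{\star2n'}\gtrsim v(s)$ on that ball.
\end{proof}

For $T\geq0$, consider the closed set
\[
F_T=\big\{U:\min_j\rho((U_{p_0})_j,K_j)\leq2^{-T/(2k)}\big\}.
\]
Its Haar measure tends to zero as $T\to\infty$.

\begin{lemma}\label{lem:lower}
Uniformly in large $N$ and $T\geq0$, we have $Z_N\gtrsim1$ and $Z_N\,\mu_N(F_T)\gtrsim\Sigma_N(T)$.
\end{lemma}

\begin{proof}
Decrease the constant $c$ of Lemma~\ref{lem:pointwise} so that $c\leq1$, Lemma~\ref{lem:flat} applies for $\delta\leq c$, and distinct points of each $K_j$ are more than $2c$ apart. For a peak $s$ with associated point $z$, let $\mathcal E_s$ be the set of $U$ such that
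\[
\rho_s(U_p,z)\leq c\ \text{ for all }p,\qquad\rho((U_{p_0})_j,z_j)\geq c\,2^{-s_j/2}/8\ \text{ whenever }s_j\geq1 .
\]
Apply Lemma~\ref{lem:flat} in each $G_j$, using its first claim if $s_j=0$ and its second if $s_j\geq1$. This shows that $\mathcal E_s$ has measure $\gtrsim v(s)^{-r}$. Therefore
\[
\int_{\mathcal E_s}\prod_pQ_N(U_p)\mrd U\gtrsim v(s)^{m-r}\Phi_N(s)^m=M(s)^m .
\]
A maximiser of $M$ is a peak and $M(0)=1$, so $Z_N\gtrsim1$.

If $U\in\mathcal E_s$, then each $s_j$ is either zero or determined by $\rho((U_{p_0})_j,K_j)$ up to a bounded error. Thus each $U$ lies in a bounded number of the sets $\mathcal E_s$. Since $\mathcal E_s\subset F_T$ for $|s|>T$, summing over peaks gives the second claim.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (ii) implies (i).

\emph{The case $d\geq3$.} Suppose that~\eqref{T} holds. By Lemma~\ref{lem:upper}, every subsequence has a further subsequence along which $Q_N$ converges in $L^1$ to some $Q$ and $\prod_pQ_N(U_p)\to\prod_pQ(U_p)$ in $L^1$. As $Z_N\gtrsim1$, the sequence $(\mu_N)$ is relatively compact in total variation. If~\eqref{C} also holds, then $Q=V_\beta$. So (iii) implies (ii).

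Now assume (i). Then $\limsup_N\mu_N(F_T)\leq\mu_{V_\beta}(F_T)$, which tends to zero as $T\to\infty$. Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\[
Z_N\lesssim Z_N\,\mu_N(F_T)+C_T .
\]
Taking $T$ large and fixed, we see that $Z_N$ is bounded. Lemma~\ref{lem:lower} then gives $\limsup_N\Sigma_N(T)\lesssim\mu_{V_\beta}(F_T)$, and~\eqref{T} follows from~\eqref{eq:peaks} and $M\leq M^*$. By the compactness just proved, $\mu_N\to\mu_{V_\beta}$ in total variation. Theorem~\ref{thm:general}(i), applied on the original group, gives~\eqref{C}. So (i) implies (iii).

\emph{The case $d=2$.} By Lemma~\ref{lem:gauge}, $Z_N=Z_{V_\beta}=1$ and $U_{p_0}$ has density $Q_N$ under $\mu_N$. Hence (i) implies~\eqref{C}. It remains to show that~\eqref{C} implies $Q_N\to V_\beta$ in $L^1$.

By~\eqref{C}, $\hat p_N(\lambda)^n\to e^{-c_\lambda/2\beta}$ for every representation of the original group. In particular $|\int(D_j-a_j)p_N|\to D_j$. In the semisimple case, $|D_j-a_j|$ equals $D_j$ only on $\{a_j=0\}$, because $-\mathrm{id}$ is not an automorphism of $\mfg_j$. For $U(1)$, monotonicity gives $\int(1-a_1)p_N\geq0$. In both cases we conclude that $\int a_jp_N\to0$.

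The finitely many representations $\lambda$ in the character expansions of $a_j$ and $a_j^2$ are trivial on $\{a_j=0\}$. They therefore satisfy $\hat p_N(\lambda)\to1$, and hence $n(1-\hat p_N(\lambda))\to c_\lambda/2\beta$. Consequently
\[
n\int a_jp_N\to\frac{\Delta a_j(1_G)}{2\beta}>0,\qquad n\int a_j^2p_N\to\frac{\Delta(a_j^2)(1_G)}{2\beta}=0 .
\]
By parts (i) and (iii) of Proposition~\ref{prop:scale}, $Q_N$ is within $o(1)$ in $L^1$ of a uniformly bounded and uniformly Lipschitz sequence. So $(Q_N)$ is relatively compact in $L^1$, and~\eqref{C} identifies the limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The first statement combines Theorem~\ref{thm:main} for $d=2$, Example~\ref{ex:arith}, and Proposition~\ref{prop:lazy} with $\alpha=\theta D/2$. For the second, take the same $\alpha$ and let $\delta_N\to0$ so slowly that $\delta_N^{-D/2}=O(C_N)$.
\end{proof}

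\begin{proof}[Proof of Corollary~\ref{cor:allboxes}]
In a given box,~\eqref{T} implies the stated bound for $\vartheta\leq\theta$, and it follows from that bound for any one $\vartheta>\theta$. By Lemma~\ref{lem:gauge}, $\theta$ increases strictly to $1-2/d$ as $L\to\infty$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Transition functions of conjugation-invariant walks}\label{sec:walks}

We begin with a character bound that is uniform in both the representation and the group element. Near the centre it rests on a theorem of Etingof and Rains~\cite{ER}. Away from the centre we use the classical argument from Weyl's formula, as in Hare~\cite{Hare}. We include a proof because we need this particular form, with constant $1$ in front.

\begin{lemma}\label{lem:character}
Let $G$ be simply connected with simple Lie algebra, and let $a(x)=D-\Tr\Ad_x$. There is $\gamma>0$ such that $|\chi_\lambda(x)|\leq d_\lambda(1+c_\lambda a(x))^{-\gamma}$ for all $\lambda$ and $x$.
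\end{lemma}

\begin{proof}
We may assume that $\lambda$ is non-trivial. Let $K$ be the centre, $\psi=|\chi_\lambda|/d_\lambda$ and $y=\sqrt{c_\lambda}\,\rho(x,K)$. As $y^2\asymp c_\lambda a(x)$, it suffices to prove that
\begin{equation}\label{eq:two}
\psi(x)\lesssim1/y\qquad\text{and}\qquad1-\psi(x)\gtrsim\min\{1,y^2\}.
\end{equation}
Both $\psi$ and $y$ are invariant under conjugation and under multiplication by $K$. Identify $\lambda$ with its highest weight, let $\varrho$ be half the sum of the positive roots, and put $\mu=\lambda+\varrho$. Then $|\mu|\asymp\sqrt{c_\lambda}$.

Let $I(\mu,X)=\int_Ge^{i\langle\Ad_g\mu,X\rangle}\mrd g$. By \cite[Thm.~1.2]{ER}, $|I(\mu,X)|\leq C(G)/(|\mu||X|)$ for all non-zero $\mu$ and $X$. For small $X$, Kirillov's formula reads $\chi_\lambda(e^X)/d_\lambda=I(\mu,X)/I(\varrho,X)$, and $|I(\varrho,X)|\geq\frac12$. This proves the first bound in a fixed neighbourhood of $K$.

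Next let $e^{X_0}$ be a non-central point of a maximal torus. Let $R$ be the root system and $R_0=\{\alpha\in R:\langle\alpha,X_0\rangle\in2\pi\Z\}$. This is a proper root subsystem. Denote the Weyl groups by $\mathcal W$ and $\mathcal W_0$. Each $w\mu$, $w\in\mathcal W$, is regular and integral for $R_0$. A character is bounded by its dimension, so Weyl's character and dimension formulas for $R_0$ give
\[
\Big|\sum_{w_0\in\mathcal W_0}\det(w_0)e^{i\langle w_0w\mu,X\rangle}\Big|\lesssim\prod_{\alpha\in R_0^+}\big|\langle w\mu,\alpha\rangle\sin(\langle\alpha,X\rangle/2)\big| .
\]
Sum over the cosets of $\mathcal W_0$, and divide by the Weyl denominator of $R$ and by $d_\lambda\asymp\prod_{\alpha\in R^+}|\langle w\mu,\alpha\rangle|$. For $X$ near $X_0$ we obtain
\[
\psi(e^X)\lesssim\sum_{w\in\mathcal W}\ \prod_{\alpha\in R^+\setminus R_0}|\langle w\mu,\alpha\rangle|^{-1}.
\]
The set $R\setminus R_0$ is stable under $\mathcal W_0$, so each root of $R_0$ is either orthogonal to it or in its span. As $R$ is irreducible, $R\setminus R_0$ spans the Cartan subalgebra. In each product, one factor is therefore $\lesssim1/|\mu|$, and the others are $\lesssim1$. Compactness of the torus completes the proof of the first bound.

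For the second bound, choose $y_0$ such that $\psi\leq\frac12$ when $y\geq y_0$. We need only treat $x=e^X$ with $|X|=\rho(x,K)$ and $0<y<y_0$. If $\pi$ denotes the representation $\lambda$, the function
\[
(1-\psi(x))^{1/2}=(2d_\lambda)^{-1/2}\min_{|\omega|=1}\|\pi(x)-\omega\|_{\mathrm{HS}}
\]
is subadditive. Put $l=\lceil y_0/y\rceil$. For all but finitely many $\lambda$, the norm $|lX|\leq2y_0/\sqrt{c_\lambda}$ is so small that $\rho(e^{lX},K)=l|X|$. Then $\frac12\leq1-\psi(x^l)\leq l^2(1-\psi(x))$, as required. For each remaining $\lambda$, $\psi$ equals $1$ only on $K$, and $1-\psi(e^X)\asymp|X|^2$ near $0$, because $\mfg$ acts faithfully by traceless matrices. This proves~\eqref{eq:two}.
\end{proof}

In the next statement $G=G_1\times\dots\times G_k$ is as in Section~\ref{sec:upper}. For $J\subset\{1,\dots,k\}$, we write $\N^J$ for the set of scales that vanish outside $J$.

\begin{proposition}\label{prop:scale}
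Let $g$ be a weight, monotone if $G=U(1)$, and let $n\geq1$. There are a random probability measure $f$ on $G$ and a random $\sigma\in(\N\cup\{\infty\})^k$ such that $\E f=g^{\star n}\mrd x$, the law of $(f,\sigma)$ is unchanged when $f$ is pushed forward by $x\mapsto x^{-1}$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $|\sigma|<\infty$, then $f$ has a density $\prod_jf_j(x_j)$, where the $f_j$ are probability densities with
\[
\|f_j\|_\infty\leq C2^{\sigma_jD_j/2},\qquad\|\nabla f_j\|_\infty\leq C2^{\sigma_j(D_j+1)/2},
\]
and $C$ depends only on $G$.
\item For $\kappa\in(0,1]$ there are $C$ and $n_0$, depending only on $G$ and $\kappa$, with the following property. If $n\geq n_0$, $s\in\N^J$, $B>0$ and
\[
\phi_g(u)^n\leq B\,2^{D|(s-u)_+|-\kappa|(u-s)_+|}\qquad\text{for all }u\in\N^J,
\]
then $\P(\sigma\geq s)\leq CB$.
\item Suppose that $g$ varies with $n\to\infty$ in such a way that $\liminf n\int a_jg>0$ and $n\int a_j^2g\to0$ for all $j$. Then $\P(|\sigma|\leq T)\to1$ for some constant $T$.
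\end{enumerate}
\end{proposition}

\begin{proof}
We first write $g\mrd x=\E\nu$ for a random conjugation-invariant measure $\nu=\nu_1\otimes\dots\otimes\nu_k$, to which we attach a size $A\in[0,\infty)^k$. In the semisimple case, sample $x$ from $g$, let $\nu$ be the uniform measure on its conjugacy class, and put $A_j=a_j(x)$. For $U(1)$, the layer-cake formula writes $g$ as a mixture of uniform measures $\nu$ on arcs $\{|\varphi|\leq\varphi_0\}$, and we put $A_1=1-\cos\varphi_0$. In both cases, for some $\gamma>0$,
\begin{equation}\label{eq:atom}
|\hat\nu_j(\lambda)|\leq(1+c_\lambda A_j)^{-\gamma},\qquad a_j\leq A_j\ \ \nu\text{-a.e.},\qquad A_j\lesssim\int a_j\mrd\nu .
\end{equation}
The first bound is Lemma~\ref{lem:character} in the semisimple case. For $U(1)$ it follows from $\hat\nu(\lambda)=\sin(\lambda\varphi_0)/(\lambda\varphi_0)$.

Take independent copies $(\nu^i,A^i)_{i\leq n}$ and set $f=\nu^1\star\dots\star\nu^n$. The symmetry of the law of $f$, jointly with the $A^i$, follows from that of $g$, since the $\nu^i$ commute. Define
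\begin{gather*}
W_j(l)=\prod_{i=1}^n\big(1+(2^l-1)A^i_j\big)^{-\gamma},\\
\sigma_j=\inf\big\{l\in\N:W_j(l')\leq2^{-2D(l'-l)}\text{ for all }l'\geq l\big\}.
\end{gather*}

(i) Let $f_j=\nu^1_j\star\dots\star\nu^n_j$. By~\eqref{eq:atom}, $|\hat f_j(\lambda)|\leq W_j(l)$ when $2^l\leq1+c_\lambda<2^{l+1}$. By Weyl's law, the sum of $d_\lambda^2$ over this range is $\lesssim2^{lD_j/2}$. Since $|\chi_\lambda|\leq d_\lambda$ and $|\nabla\chi_\lambda|\leq\sqrt{c_\lambda}\,d_\lambda$, Fourier inversion gives
\[
\|f_j\|_\infty\lesssim\sum_l2^{lD_j/2}W_j(l),\qquad\|\nabla f_j\|_\infty\lesssim\sum_l2^{l(D_j+1)/2}W_j(l).
\]
Now use $W_j(l)\leq2^{-2D(l-\sigma_j)_+}$.

(ii) If $\sigma\geq s$, there is $u\in\N^J$ with $u\geq s$ and $W_j(u_j)\geq2^{-2D(u_j-s_j+1)}$ for all $j$. Indeed, if $s_j=0$ we take $u_j=0$, and otherwise we use that $l=s_j-1$ fails the condition defining $\sigma_j$. Markov's inequality with the exponent $\tau=\kappa/(4D)$ gives
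\begin{equation}\label{eq:markov}
\P(\sigma\geq s)\leq\sum_{u\in\N^J,\,u\geq s}2^{\kappa(|u-s|+k)/2}\;\E\prod_jW_j(u_j)^\tau .
\end{equation}
Let $\Gamma_1,\dots,\Gamma_k$ be independent Gamma variables of shape $\gamma\tau$, independent of $A$, so that $\E e^{-y\Gamma_j}=(1+y)^{-\gamma\tau}$. Let $\zeta_j$ be the least element of $\N$ with $\Gamma_j\geq2^{-\zeta_j}$. Then $\P(\zeta_j\geq l)\lesssim2^{-\gamma\tau l}$ and $\Gamma_jt_j(u)\geq t_j((u-\zeta)_+)$. For $u\geq s$, the second property in~\eqref{eq:atom} and the hypothesis give
\begin{align*}
\E\prod_jW_j(u_j)^\tau=\Big(\E e^{-\sum_j\Gamma_jt_j(u)A_j}\Big)^n
&\leq\big(\E\,\phi_g((u-\zeta)_+)\big)^n\\
&\leq B\,2^{-\kappa|u-s|}\big(\E\,2^{D|\zeta|/n}\big)^n .
\end{align*}
In the last step we used that the exponent in the hypothesis is $D$-Lipschitz in $u$. The last factor is finite for $n>D/(\gamma\tau)$, and it is non-increasing in $n$ by Jensen's inequality. Substituting in~\eqref{eq:markov} proves (ii).

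(iii) By~\eqref{eq:atom}, $\liminf n\E A_j>0$ and $n\E A_j^2\to0$. By Chebyshev's inequality, there is $c>0$ such that, for any fixed $\delta\in(0,1)$, with probability tending to $1$ we have $\sum_iA^i_j\geq c$ and $\max_iA^i_j\leq\delta$ for all $j$. Choose $\delta\leq\gamma c/(2D)$. On this event, concavity of the logarithm gives
\[
W_j(l)\leq\big(1+(2^l-1)\delta\big)^{-\gamma c/\delta}\leq(2^l\delta)^{-2D}.
\]
Hence $\sigma_j\leq\lceil\log_2(1/\delta)\rceil$.
\end{proof}

We end with the estimate used for general groups. It provides the domination of the character expansion that is needed in~\eqref{eq:fourier}; a domination of this kind is taken as a hypothesis in~\cite{LN}.

\begin{lemma}\label{lem:gap}
Let $G$ be any compact connected Lie group. Assume~\eqref{C} and the first condition in~\eqref{eq:spread}. Then $1-\hat p_N(\lambda)^2\gtrsim\min\{1,c_\lambda/N^2\}$, uniformly in $\lambda$ and large $N$.
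\end{lemma}

\begin{proof}
Let $q=p_N\star p_N$, and let $B_\delta$ denote the closed ball of radius $\delta$ around $1_G$. By~\eqref{C}, $1-\hat q(\lambda)=O(N^{-2})$ for each fixed $\lambda$. Applying this to the constituents of a faithful representation gives $\int\rho(x,1_G)^2q(x)\mrd x\lesssim N^{-2}$. Let $h=\min\{p_N,N^D\}^{\star2}$. Then $h\leq q$, $h\leq N^D$ and $\int h\geq3c$ for some $c>0$. By Markov's inequality, $\int_{B_{C/N}}h\geq2c$ for a large constant $C$.

Let $\lambda$ be non-trivial, and let $\pi$ denote this representation of $G$ and of $\mfg$. Put $\ell_*=\min\{1,\sqrt{c_\lambda}/N\}$ and
\[
\ell(x)=\big(1-\Re\chi_\lambda(x)/d_\lambda\big)^{1/2}=(2d_\lambda)^{-1/2}\|\pi(x)-1\|_{\mathrm{HS}} .
\]
Then $|\ell(yx)-\ell(y)|\leq\ell(x)$. Some unit vector $X\in\mfg$ has $\|\pi(X)\|_{\mathrm{HS}}^2\geq c_\lambda d_\lambda/D$, while the operator norm of $\pi(X)$ is at most $\sqrt{c_\lambda}$. Since $1-\cos u\geq u^2/3$ for $|u|\leq1$, we get $\ell(e^{tX})\geq\ell_*/\sqrt{3D}$ at $t=\ell_*/\sqrt{c_\lambda}\leq1/N$.

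For small $\delta>0$, let $S=\{x\in B_{C/N}:\ell(x)\leq\delta\ell_*\}$. By continuity, there are $\gtrsim1/\delta$ points $y_0,y_1,\ldots\in B_{1/N}$ with $\ell(y_i)=3i\delta\ell_*$. The sets $y_iS$ are disjoint and contained in $B_{(C+1)/N}$, so $S$ has measure $\lesssim\delta N^{-D}$. We can therefore fix $\delta$, independently of $N$ and $\lambda$, so that $\int_Sh\leq c$. Then
\[
1-\hat p_N(\lambda)^2=\int\ell^2q\geq\int_{B_{C/N}\setminus S}\ell^2h\geq c\,\delta^2\ell_*^2 .\qedhere
\]
\end{proof}

\end{document}
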